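\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{booktabs}
\usepackage{enumitem}
\usepackage[margin=1.12in]{geometry}
\usepackage[hidelinks]{hyperref}

\setlist[enumerate,1]{label=\textup{(\roman*)},leftmargin=2.2em}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Cliff}{\operatorname{Cliff}}
\newcommand{\Bs}{\operatorname{Bs}}
\newcommand{\eps}{\varepsilon}

\title[A Martens--Mumford theorem for arbitrary defect]{A Martens--Mumford theorem for special divisors\\ with arbitrary dimension defect}
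\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $C$ be a smooth complex curve of genus $g$ such that $\dim W^r_d(C)\geq d-2r-j\geq0$ for some $r\geq1$ and $d\leq g+r-2-j$. A problem of G.~Martens asks whether $C$ must carry infinitely many pencils of degree $j+3$. We prove that it does for every $j$ when $g>(j+1)(j+2)/2$, and in every genus when $j\leq4$. For each $j\geq5$ this leaves finitely many genera. In those we do not reach $j+3$, but we obtain infinitely many pencils of degree at most $(4j+7)/3$. The proof studies the base points in a minimal family of pencils of excess dimension.
\end{abstract}
\maketitle

\begingroup\small\tableofcontents\endgroup

\section{Introduction}
\subsection{Main results}
Let $C$ be a smooth projective curve of genus $g$, and let $W^r_d$ be the variety of line bundles of degree $d$ on $C$ with at least $r+1$ independent sections. The theorem of H.~Martens \cite{HMartens} says that $\dim W^r_d\leq d-2r$ for $0<2r\leq d\leq g-1$, with equality only for hyperelliptic curves. Mumford \cite{Mumford} showed that, for $d\leq g-2$, the next value $d-2r-1$ is reached only by trigonal curves, bielliptic curves and smooth plane quintics. In both theorems, a large family of special divisors is accounted for by a one-parameter family of pencils of very small degree.

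To state the general expectation, fix an integer $j\geq0$ and consider the condition
\begin{equation}\label{eq:hyp}
 \dim W^r_d\geq d-2r-j\geq0
 \qquad\text{for some }r\geq1\text{ and }d\leq g+r-2-j .
\end{equation}
For $r=1$, the bound on $d$ says exactly that $d-2-j$ exceeds the Brill--Noether number $2d-g-2$. The following problem goes back to G.~Martens \cite[Statement (T), p.~280]{GMartens}; see also the introduction of \cite{Aprodu}.

\begin{question}\label{q:Martens}
Does \eqref{eq:hyp} imply that $\dim W^1_{j+3}\geq1$?
\end{question}

The degree $j+3$ cannot be lowered. If $\dim W^1_{j+3}\geq1$, then adding base points gives $\dim W^1_d\geq d-2-j$ for $j+3\leq d\leq g$. This applies to a smooth plane curve of degree $j+4$, which has no pencil of degree $j+2$.

The cases $j=0$ and $j=1$ are those of H.~Martens and Mumford. Keem \cite{Keem} and Coppens \cite{Coppens} treated $j=2$ and $j=3$ under lower bounds on the genus. For arbitrary $j$, and for $g$ beyond a quadratic function of $j$, Coppens \cite{Coppens} descends to pencils of degree $2j+2$. With no assumption on the genus, the classical method is to estimate the Clifford index of the square of a general pencil in the family (compare \cite[Chapter~IV, \S5]{ACGH} and \cite{Ginensky}). This too produces pencils of degree about $2j$.

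We answer Question~\ref{q:Martens} for each $j$ in all but finitely many genera.

\begin{theorem}\label{thm:main}
Let $C$ be a smooth curve of genus $g$ satisfying \eqref{eq:hyp}. If
\[
 j\leq4\qquad\text{or}\qquad g>\frac{(j+1)(j+2)}2,
\]
then $\dim W^1_{j+3}\geq1$.
\end{theorem}

This follows from an estimate that holds in every genus. Put
\[
 \gamma=\gamma(C)=\min\{d:\dim W^1_d\geq1\}.
\]
If $C$ has gonality $k$, then $\gamma$ is $k$ or $k+1$. Question~\ref{q:Martens} asks whether $\gamma\leq j+3$.

\begin{theorem}\label{thm:defect}
Let $C$ be a smooth curve of genus $g$ satisfying \eqref{eq:hyp}, and suppose that $\beta=\gamma-j-3$ is positive. Then
\begin{equation}\label{eq:defect}
 \beta\leq\frac{j-2}3
 \qquad\text{and}\qquad
 g\leq\frac{(2j+\beta+2)^2}{4(\beta+1)}.
\end{equation}
\end{theorem}

We do not settle Question~\ref{q:Martens} when $j\geq5$ and $g\leq(j+1)(j+2)/2$. In that range, the first inequality in \eqref{eq:defect} gives
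\[
 \gamma\leq\frac{4j+7}3,
\]
which replaces the classical coefficient $2$ by $4/3$. The two inequalities together give $\beta<(7j+4)^2/(36g)$. Hence $\gamma\leq(1+o(1))j+3$ as $g/j\to\infty$.

One reason for interest in Question~\ref{q:Martens} comes from syzygies. Aprodu's criterion \cite{Aprodu} for Green's conjecture applies to $k$-gonal curves that satisfy the \emph{linear growth condition} $\dim W^1_{k+n}\leq n$ for $0\leq n\leq g-2k+2$; see also \cite{AproduFarkas}. He suggested that this condition should follow from its first instance, $n=0$. The next statement confirms this in the range of Theorem~\ref{thm:main}.

\begin{corollary}\label{cor:linear-growth}
Let $C$ be a smooth curve of genus $g$ and gonality $k\geq4$. If $k\leq7$ or $g>(k-1)(k-2)/2$, then
\[
 \dim W^1_{k+n}=n+\dim W^1_k\qquad(0\leq n\leq g-2k+2).
\]
\end{corollary}

\subsection{Notation and outline of the argument}
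A \emph{pencil} of degree $d$ is a pair $P=(A,V)$, where $A$ is a line bundle of degree $d$ and $V\subseteq H^0(A)$ has dimension two. These pairs form the projective scheme $G^1_d$. For a divisor $D$ in the symmetric product $C_i$, we write $P+D\in G^1_{d+i}$ for the pencil obtained by adding $D$ to the base locus. For $X\subseteq G^1_d$, the set of all such sums with $P\in X$ is $X+C_i$.

Suppose that \eqref{eq:hyp} holds and that $\gamma\geq j+4$. After reducing to $r=1$, we take $d$ minimal and choose a component $Z\subseteq G^1_d$ of dimension $n=d-2-j$. By a theorem of Fulton--Harris--Lazarsfeld \cite{FHL}, some members of $Z$ have base points. Minimality forces these base points to move freely: if $P+D\in Z$ for one $D\in C_i$, then the same holds for every $D\in C_i$. Removing as many base points as possible, we reach a basepoint-free pencil $P=(A,V)$ with
\[
 P+C_i\subseteq Z,\qquad i\geq\frac{n-1}2 .
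\]
Since $Z$ has excess dimension, $K-2A-2D$ is effective for all $D\in C_i$. It follows that $2A$ still has $n+3$ sections, although the degree has dropped from $d$ to $d-i$. This is the source of the coefficient $4/3$. The closest precedent for this step is Coppens' study \cite{Coppens} of when adding a free base point to a generically reduced component gives a component again.

Two further arguments are needed. The first gains one more section. In the borderline case, the cross-ratios of the values of a pencil at $n+3$ fixed points define a generically finite map $Z\dashrightarrow(\PP^1)^n$. This map contracts a divisor of pencils with a base point, and Abhyankar's theorem on exceptional divisors then yields a pencil of small degree. The second argument bounds the genus. If $|2A|$ is birational, Castelnuovo's bound applies directly. If it factors through a cover, we use the trace decomposition of the cover to compare the genera of the two curves.

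\begin{center}
\small
\begin{tabular}{@{}p{0.50\textwidth}p{0.36\textwidth}@{}}
\toprule
Step & Where it is proved\\
\midrule
Existence of base points & Lemma~\ref{lem:FHL}\\
The borderline case $h^0(2A)=n+3$ & Proposition~\ref{prop:cross-ratio}\\
Construction of the pencil $P$ & Proposition~\ref{prop:descent}\\
The case where $|2A|$ is not birational & Proposition~\ref{prop:cover}\\
\bottomrule
\end{tabular}
\end{center}

Section~\ref{sec:base} collects the facts on families of pencils. Section~\ref{sec:cross} contains the cross-ratio argument, which is used in the descent of Section~\ref{sec:descent}. Covers are treated in Section~\ref{sec:covers}, and the main results are deduced in Section~\ref{sec:completion}.

\medskip
\noindent\textbf{Conventions.} The ground field is $\mathbb C$. The curve $C$ is smooth, projective and connected, of genus $g\geq2$, with canonical bundle $K$. Tensor products of line bundles on curves are written additively, and $\Cliff(L)=\deg L-2h^0(L)+2$. Subvarieties are closed and reduced, and the empty set has dimension $-\infty$. Neighborhoods are taken in the classical topology.

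\section{Base points in complete families of pencils}\label{sec:base}

The first lemma is the form of the Fulton--Harris--Lazarsfeld theorem \cite{FHL} that we need. Since we apply it to arbitrary subvarieties of $G^1_d$, we include a proof.

\begin{lemma}\label{lem:FHL}
Every subvariety $X\subseteq G^1_d$ of dimension at least two contains a pencil with a base point.
\end{lemma}

\begin{proof}
Choose a smooth projective surface $S$ and a morphism $S\to X$ that is generically finite onto its image. The universal pencil gives a line bundle $\mathscr L$ on $C\times S$, a rank-two bundle $\mathscr V$ on $S$, and a section of $\mathscr V^\vee\otimes\mathscr L$ that vanishes exactly at the base points. After a twist, we may assume that $\mathscr L$ is trivial on $\{p\}\times S$ for some $p\in C$. By \cite[Chapter~VIII, \S2]{ACGH},
\[
 c_1(\mathscr L)=d\eta+\xi,\qquad \eta^2=\eta\xi=0,\qquad \xi^2=-2\eta\theta .
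\]
Here $\eta$ is the class of a point of $C$, the class $\xi$ lies in $H^1(C,\mathbb Q)\otimes H^1(S,\mathbb Q)$, and $\theta$ is the pullback of the theta class of $\Pic^d(C)$. Put $\sigma=c_1(\mathscr V^\vee)$. If there are no base points, then
\[
 0=c_2(\mathscr V^\vee\otimes\mathscr L)=c_2(\mathscr V)+\sigma\xi+\eta(d\sigma-2\theta).
\]
The three terms lie in different K\"unneth components, so $\sigma\xi=0$ and $d\sigma=2\theta$. Multiplying the first equation by $\xi$ gives $\sigma\theta=0$, and hence $\theta^2=0$.

Thus $S\to\Pic^d(C)$ is not generically finite, and it contracts a curve that is not contracted in $G^1_d$. This curve maps nontrivially to the Grassmannian of pencils in a fixed complete linear series. On it $\sigma$ has positive degree and $\theta$ has degree zero, contradicting $d\sigma=2\theta$.
\end{proof}

For a subvariety $X\subseteq G^1_d$, put
\[
 \Bs(X)=\{(Q,x)\in G^1_{d-1}\times C:Q+x\in X\}.
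\]

\begin{lemma}\label{lem:Krull}
Let $X\subseteq G^1_d$ be an irreducible subvariety.
\begin{enumerate}
\item Every component of $\Bs(X)$ has dimension at least $\dim X-1$.
\item If $D\in C_i$ is reduced, then every component of $X\cap(G^1_{d-i}+D)$ has dimension at least $\dim X-2i$.
\end{enumerate}
\end{lemma}

\begin{proof}
The morphism $(Q,x)\mapsto(Q+x,x)$ maps $\Bs(X)$ bijectively onto the zero locus of a section of a rank-two bundle on $X\times C$. The set in (ii) is the zero locus of a section of a bundle of rank $2i$ on $X$. Both assertions follow from Krull's theorem.
\end{proof}

We also use the following standard facts.

\begin{lemma}\label{lem:standard}\leavevmode
\begin{enumerate}
\item $G^1_d$ is infinite if and only if $d\geq\gamma$. If $G^1_d\neq\varnothing$, then $\gamma\leq d+1$.
\item For a line bundle $M$ and a general $D\in C_i$, one has
$h^0(M-2D)=\max\{0,h^0(M)-2i\}$.
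\item Let $Z\subseteq G^1_d$ be an irreducible subvariety whose general member is basepoint-free. Then every $(A,V)\in Z$ satisfies
\[
 h^0(K-2A)\geq\dim Z-(2d-g-2).
\]
\item If $g\geq4$ and $L$ is a line bundle with $h^0(L)\geq2$ and $h^1(L)\geq2$, then $\gamma\leq\Cliff(L)+3$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $G^1_d$ is infinite, then either $W^1_d$ is infinite or some $A\in W^1_d$ has $h^0(A)\geq3$. In the second case $W^1_d$ contains all the bundles $A-x+y$, so it is again infinite. The remaining assertions follow by adding base points.

(ii) In characteristic zero, a general point is neither a base point of a given nonempty linear series nor, if the series has positive dimension, a ramification point of the associated map. Apply this $i$ times.

(iii) By \cite[Proposition~IV.4.1]{ACGH}, the tangent space to $G^1_d$ at $(A,V)$ has dimension $2d-g-2+\dim\ker\mu$, where $\mu\colon V\otimes H^0(K-A)\to H^0(K)$ is multiplication. If $V$ is basepoint-free, then $\ker\mu\simeq H^0(K-2A)$ by the basepoint-free pencil trick. This proves the inequality at a general point of $Z$, and semicontinuity extends it to all of $Z$.

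(iv) Let $c\leq\Cliff(L)$ be the Clifford index of $C$. Coppens and Martens \cite{CM} proved that either $C$ has gonality $c+2$, or it has gonality $c+3$ and carries infinitely many pencils of that degree. In both cases $\gamma\leq c+3$.
\end{proof}

\section{Cross-ratios and an exceptional divisor}\label{sec:cross}

The map to $\PP^1$ defined by a pencil does not see the position of a base point. So a divisor of the form $Y+C$ in a family of pencils is contracted by any morphism built from the values of these maps. We show that this is very restrictive when the squares of the members of $Y$ have few sections.

\begin{proposition}\label{prop:cross-ratio}
Let $Z\subseteq G^1_d$ and $Y\subseteq G^1_{d-1}$ be irreducible subvarieties of dimensions $n\geq2$ and $n-2$, whose general members are basepoint-free, and suppose that $Y+C\subseteq Z$. Assume that a general $(B,U)\in Y$ satisfies
\[
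 h^0(2B)\leq n+3,\qquad h^0(K-2B)\geq2 .
\]
Then, for general $(B,U)\in Y$, the image of $C$ under $|K-2B|$ is a rational curve.
\end{proposition}

\begin{proof}
\emph{Step 1: the cross-ratio map.} Choose general points $y_1,\dots,y_{n+3}$ of $C$, and let $\Sigma$ be their sum. Call a pencil \emph{admissible} if it has no base point in $\Sigma$ and takes distinct values at $y_1,y_2,y_3$. An admissible pencil $P$ defines a unique map $f_P\colon C\to\PP^1$ sending these three points to $0,1,\infty$. Put
\[
 \Psi(P)=\bigl(f_P(y_4),\dots,f_P(y_{n+3})\bigr)\in X:=(\PP^1)^n .
\]
In each degree, $\Psi$ is a morphism on the open set of admissible pencils. By the choice of $\Sigma$, there is a dense Zariski open subset $Y^\circ\subseteq Y$ whose members $Q=(B,U)$ are admissible and basepoint-free, and satisfy
\[
 H^0(2B-\Sigma)=0,\qquad h^0(K-2B)\geq2 .
\]
For $Q\in Y^\circ$ and $x\notin\Sigma$, the pencil $Q+x$ is admissible and $\Psi(Q+x)=\Psi(Q)$.

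Let $P=(A,V)$ and $P'=(A',V')$ be admissible and basepoint-free. Then
\begin{equation}\label{eq:separation}
 \Psi(P)=\Psi(P')\ \text{ and }\ H^0(A+A'-\Sigma)=0
 \quad\Longrightarrow\quad P=P' .
\end{equation}
Indeed, write $f_P=\sigma_0/\sigma_1$ and $f_{P'}=\sigma_0'/\sigma_1'$ in terms of bases of $V$ and $V'$. The section $\sigma_0\sigma_1'-\sigma_1\sigma_0'$ of $A+A'$ vanishes on $\Sigma$. It is therefore zero, and $f_P=f_{P'}$.

By semicontinuity, \eqref{eq:separation} shows that $\Psi$ is locally injective on $Y^\circ$. Hence the closure $T$ of $\Psi(Y^\circ)$ has dimension $n-2$.

Now let $Q=(B,U)\in Y^\circ$, and let $x,x'\notin\Sigma$ be points such that $x+x'$ imposes two conditions on $|K-2B|$. Riemann--Roch gives $H^0(2B+x+x')=H^0(2B)$, so $H^0(2B+x+x'-\Sigma)=0$. Semicontinuity and \eqref{eq:separation} give the following statement.
\begin{enumerate}
\item[$(*)$] There are neighborhoods $N$ of $Q+x$ and $N'$ of $Q+x'$ in $Z$, consisting of admissible pencils, such that basepoint-free pencils $P\in N$ and $P'\in N'$ with $\Psi(P)=\Psi(P')$ are equal.
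\end{enumerate}
By Lemma~\ref{lem:standard}(ii), we may take for $x=x'$ a general point. Thus $\Psi\colon Z\dashrightarrow X$ is generically finite, and it is dominant because $\dim Z=\dim X$.

\smallskip\noindent
\emph{Step 2: a rational curve.} Let $\nu\colon\widetilde Z\to Z$ be the normalization. The subvariety $Y+C$ has dimension $n-1$, so it is the image of a prime divisor $E\subset\widetilde Z$. The restriction of the valuation of $E$ to the function field of $X$ is divisorial, since the field extension is finite. Hence there are a proper birational morphism $X'\to X$ with $X'$ normal, and a prime divisor $E'\subset X'$, such that the induced map $h\colon\widetilde Z\dashrightarrow X'$ sends $E$ dominantly to $E'$; see \cite[Lemma~2.45]{KM}. The image of $E'$ in $X$ is $T$.

Abhyankar's theorem \cite[Theorem~VI.1.2]{Kollar} says that an exceptional divisor of a proper birational morphism from a normal variety to a smooth variety is birationally ruled over its image. As $\dim E'=\dim T+1$, a general fiber of $E'\to T$ is a union of rational curves.

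Choose a dense Zariski open subset $E^\circ\subseteq E$ with the following properties. At each $z\in E^\circ$, the map $h$ is defined, $\widetilde Z$ is smooth at $z$, and $X'$ is smooth at $h(z)$. Moreover, $h^{-1}(E')=E$ as sets near $z$, and $h|_{E^\circ}$ has finite fibers. Each $z\in E^\circ$ is then isolated in its fiber under $h$, so $h$ is an open map near $z$.

For general $Q=(B,U)\in Y^\circ$, there is an irreducible curve $\Gamma\subseteq E$ that meets $E^\circ$ and maps onto $Q+C$. The closure $R$ of $h(\Gamma\cap E^\circ)$ is a curve in the fiber of $E'\to T$ over the general point $\Psi(Q)$. Hence $R$ is rational.

\smallskip\noindent
\emph{Step 3: the fibers of $\Gamma\dashrightarrow R$.} Let $\varphi$ be the map to projective space defined by $|K-2B|$. Suppose that $z,z'\in\Gamma\cap E^\circ$ lie over $Q+x$ and $Q+x'$, where $x$ and $x'$ avoid $\Sigma$ and the base locus of $|K-2B|$. We claim that $h(z)=h(z')$ implies $\varphi(x)=\varphi(x')$.

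Otherwise $x\neq x'$, and $x+x'$ imposes two conditions on $|K-2B|$. Choose disjoint neighborhoods $N$ and $N'$ as in $(*)$. Since $h$ is open near $z$ and $z'$, the images of $\nu^{-1}(N)$ and $\nu^{-1}(N')$ contain a common nonempty open subset of $X'$. The image of the locus of pencils with a base point has dimension at most $n-1$, so it does not cover this open set. We obtain basepoint-free pencils $P\in N$ and $P'\in N'$ with $\Psi(P)=\Psi(P')$. By $(*)$ they are equal, which is impossible since $N\cap N'=\varnothing$.

The claim shows that the dominant map $\Gamma\dashrightarrow C\to\varphi(C)$ factors rationally through $R$. By L\"uroth's theorem, $\varphi(C)$ is rational.
\end{proof}

\section{Descent to a pencil whose square has many sections}\label{sec:descent}

In this section we extract a single, very special pencil from any curve on which Question~\ref{q:Martens} has a negative answer.

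\begin{proposition}\label{prop:descent}
Suppose that \eqref{eq:hyp} holds and that $\gamma\geq j+4$. Then $g\geq2j+5$. Moreover, there are a basepoint-free pencil $P=(A,V)$ of some degree $m$, and integers $i\geq1$ and $\eps\in\{0,1\}$, with the following properties.
\begin{enumerate}
\item $P+C_i$ lies in an irreducible subvariety of $G^1_{m+i}$ whose general member is basepoint-free.
\item $m\geq\gamma-1+\eps$.
\item $h^1(2A)\geq3$ and $h^0(2A)\geq i+4$.
\item $h^0(2A)\geq2m-2j-\eps$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: a minimal family.} Since $C$ generates its Jacobian, subtracting a variable point of $C$ from a proper irreducible subvariety of $\Pic^d(C)$ raises its dimension by one. Doing this $r-1$ times, we get from \eqref{eq:hyp} that
\[
 \dim W^1_{d-r+1}\geq(d-r+1)-2-j .
\]
Thus there is an integer $d$ with
\[
 j+2\leq d\leq g-1-j,\qquad \dim G^1_d\geq d-2-j .
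\]
Take the least such $d$. By Lemma~\ref{lem:standard}(i), $G^1_{j+2}$ is empty and $G^1_{j+3}$ is finite. So $d\geq j+4$ and $g\geq2j+5$. Minimality gives $\dim G^1_{d-1}\leq d-4-j$.

Let $Z$ be a component of $G^1_d$ of dimension $n\geq d-2-j\geq2$. By Lemmas~\ref{lem:FHL} and~\ref{lem:Krull}(i), the set $\Bs(Z)$ is nonempty and all its components have dimension at least $n-1$. On the other hand,
\[
 \dim(G^1_{d-1}\times C)\leq d-3-j\leq n-1 .
\]
Hence $n=d-2-j$, and every component of $\Bs(Z)$ is a component of $G^1_{d-1}\times C$. In other words,
\begin{equation}\label{eq:product}
 \Bs(Z)=Z_1\times C,
\end{equation}
where $Z_1\subseteq G^1_{d-1}$ is nonempty of pure dimension $n-2$. In particular, a general member of $Z$ is basepoint-free.

\smallskip\noindent
\emph{Step 2: removing base points.} By \eqref{eq:product}, a member of $Z$ stays in $Z$ when one of its base points is replaced by any other point. Replacing the points one at a time, we see that
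\begin{equation}\label{eq:move}
 Q+D\in Z\ \text{ for some }D\in C_l
 \quad\Longrightarrow\quad Q+C_l\subseteq Z .
\end{equation}
For $l\geq1$, let $Z_l\subseteq G^1_{d-l}$ be the closed set of pencils $Q$ with this property. For $l=1$, this agrees with \eqref{eq:product}.

Let $i\geq1$ be the largest index with $Z_i\neq\varnothing$. Put $m=d-i$ and $\eps=\dim Z_i$, and choose $P=(A,V)\in Z_i$. By \eqref{eq:move} and the choice of $i$, all members of $Z_i$ are basepoint-free. Lemma~\ref{lem:FHL} therefore gives $\eps\in\{0,1\}$. Property (i) holds by construction, and (ii) follows from Lemma~\ref{lem:standard}(i).

For a reduced $D\in C_i$ we have $Z\cap(G^1_m+D)=Z_i+D$. So Lemma~\ref{lem:Krull}(ii) gives
\begin{equation}\label{eq:first}
 \eps\geq n-2i .
\end{equation}

\smallskip\noindent
\emph{Step 3: sections of $2A$.} The excess dimension of $Z$ is
\[
 e=n-(2d-g-2)=g-j-d\geq1 .
\]
By Lemma~\ref{lem:standard}(iii), if $(B,U)\in Z_l$, then $h^0(K-2B-2D)\geq e$ for all $D\in C_l$. As $e$ is positive, Lemma~\ref{lem:standard}(ii) yields
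\begin{equation}\label{eq:gain}
 h^0(K-2B)\geq e+2l\qquad\text{for every }(B,U)\in Z_l .
\end{equation}
In particular $h^1(2A)\geq e+2i\geq3$, and Riemann--Roch gives
\begin{equation}\label{eq:second}
 h^0(2A)\geq2(d-i)+1-g+e+2i=n+3 .
\end{equation}
The set $P+C_i$ is a proper subvariety of $Z$ of dimension $i$. Thus $n\geq i+1$, and (iii) follows.

Since $m=n+2+j-i$, we have the identity
\[
 h^0(2A)-(2m-2j-\eps-1)=\bigl(h^0(2A)-n-3\bigr)+(\eps-n+2i).
\]
To prove (iv), it is therefore enough to show that one of \eqref{eq:first} and \eqref{eq:second} is strict.

\smallskip\noindent
\emph{Step 4: the borderline case.} Suppose that $\eps=n-2i$ and $h^0(2A)=n+3$. Let $Y$ be a component of $Z_1$ containing the irreducible set $P+C_{i-1}$.

We first show that a general member of $Y$ is basepoint-free. If not, then $i\geq2$ and $Y\subseteq Y'+C$ for some component $Y'$ of $Z_2$, which has dimension at least $n-3$. Take a reduced $D\in C_{i-1}$. Since $P+D\in Y'+C$ and $P$ is basepoint-free, we have $P+D'\in Y'$ for a subdivisor $D'\leq D$ of degree $i-2$. By Lemma~\ref{lem:Krull}(ii), the nonempty set $Y'\cap(G^1_m+D')$ has dimension at least
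\[
 n-3-2(i-2)=n-2i+1 .
\]
By \eqref{eq:move}, this set is contained in $Z_i+D'$. This contradicts $\eps=n-2i$.

Next, let $D\in C_{i-1}$ be general. By \eqref{eq:gain} and Lemma~\ref{lem:standard}(ii), the divisor $2D$ imposes independent conditions on $|K-2A|$. Hence $h^0(2A+2D)=h^0(2A)=n+3$. As $P+D\in Y$, semicontinuity shows that a general $(B,U)\in Y$ has $h^0(2B)\leq n+3$. It also has $h^0(K-2B)\geq e+2$, by \eqref{eq:gain}.

Proposition~\ref{prop:cross-ratio} now shows that $|K-2B|$ maps $C$ onto a rational curve. This curve spans a projective space of dimension at least $e+1$, so its degree is at least $e+1$. Since $\deg(K-2B)=2g-2d=2(e+j)$, the resulting map $C\to\PP^1$ has degree at most
\[
 \frac{2(e+j)}{e+1}\leq j+2 .
\]
This is impossible, because $G^1_{j+2}$ is empty. Thus (iv) holds.
\end{proof}

\section{Covers and the trace decomposition}\label{sec:covers}

Castelnuovo's bound controls the genus of the image of $|2A|$. In general this says nothing about the genus of a curve covering that image. For the pencil constructed above, property (i) supplies the missing comparison.

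\begin{proposition}\label{prop:cover}
Let $P=(A,V)$ be a basepoint-free pencil of degree $m$, and let $i\geq1$. Suppose that $P+C_i$ lies in an irreducible subvariety $Z\subseteq G^1_{m+i}$ whose general member is basepoint-free. Let $\pi\colon C\to C'$ be the map onto the normalization of the image of $|2A|$, and assume that $a=\deg\pi\geq2$. Then
\[
 g\leq g(C')+2m-\frac{2m}a+i-1 .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: the trace-zero part.} Since $H^0(2A)$ contains the products of sections in $V$, the map defined by $P$ factors through $\pi$. Thus $P$ is the pullback of a basepoint-free pencil $(A',V')$ on $C'$, and $H^0(C,2A)=\pi^*H^0(C',2A')$.

The trace gives a splitting $\pi_*\OO_C=\OO_{C'}\oplus\mathscr T$. By the projection formula, $H^0(C',\mathscr T\otimes2A')=0$. Comparing Euler characteristics on $C$ and $C'$, we find
\[
 g=g(C')+2m-\frac{2m}a+h^1(C',\mathscr T\otimes2A').
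\]
Serre duality identifies the dual of $H^1(C',\mathscr T\otimes2A')$ with the subspace $\Omega\subseteq H^0(C,K-2A)$ of sections of trace zero. We must show that $\dim\Omega<i$.

Suppose that $\dim\Omega\geq i$. Let $D\in C_i$ be general, so that it imposes independent conditions on $\Omega$ and contains no fiber of $\pi$. The second condition means that $\OO_{C'}$ is a subbundle of $\pi_*\OO_C(D)$. Its quotient $\mathscr F$ fits into an exact sequence
\[
 0\longrightarrow\mathscr T\longrightarrow\mathscr F\longrightarrow\pi_*\OO_D(D)\longrightarrow0 .
\]
After twisting by $2A'$, the coboundary map is dual to the restriction of $\Omega$ to $D$. That restriction is surjective, so the coboundary is injective. Therefore
\begin{equation}\label{eq:no-section}
 H^0(C',\mathscr F\otimes2A')=0 .
\end{equation}

\smallskip\noindent
\emph{Step 2: a limit section.} Choose a smooth pointed curve $(\Delta,0)$ and a morphism $\Delta\to Z$ that sends $0$ to $P+D$ and all other points to basepoint-free pencils. After shrinking $\Delta$, the point $0$ is cut out by a function $\tau$, and the pencils are spanned by two sections $\sigma_0,\sigma_1$ of a line bundle $\mathscr A$ on $C\times\Delta$.

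The sheaf $\mathscr E=(\pi\times\mathrm{id})_*\mathscr A$ is a vector bundle on $C'\times\Delta$. Its restriction over $0$ is $\mathscr E_0=A'\otimes\pi_*\OO_C(D)$. Regard $\sigma_0$ and $\sigma_1$ as sections of $\mathscr E$, and put
\[
 w=\sigma_0\wedge\sigma_1\in H^0\bigl(C'\times\Delta,\textstyle\bigwedge^2\mathscr E\bigr).
\]

Suppose that $w=0$. Over each point of $\Delta\setminus\{0\}$, the function $\sigma_0/\sigma_1$ then comes from $C'$. Since the pencil there is basepoint-free, the divisor of $\sigma_0$ is a pullback under $\pi$. Pullbacks form a closed subset of $C_{m+i}$, so the divisor of $\sigma_0$ over $0$ is a pullback too. But that divisor is the sum of $D$ and a pullback, and $D$ contains no fiber of $\pi$. This contradiction shows that $w\neq0$.

Write $w=\tau^\mu w'$, where $w'$ restricts to a nonzero section $w_0$ of $\bigwedge^2\mathscr E_0$. From $\sigma_0\wedge w=0$ we get $\sigma_0\wedge w'=0$, and hence $\sigma_0|_{\tau=0}\wedge w_0=0$. Now $\sigma_0|_{\tau=0}$ is a nonzero section of the line subbundle $A'\subset\mathscr E_0$. It follows that $w_0$ is a section of the subbundle
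\[
 A'\wedge\mathscr E_0\simeq A'\otimes(\mathscr E_0/A')\simeq\mathscr F\otimes2A' .
\]
This contradicts \eqref{eq:no-section}.
\end{proof}

\section{Numerical estimates and completion of the proof}\label{sec:completion}

We use Castelnuovo's bound \cite[Chapter~III, \S2]{ACGH} in the following form. Let $s\geq1$, and consider an integral nondegenerate curve of degree $\delta$ in $\PP^{s+1}$. Its geometric genus is at most $t(\delta-1)-st(t+1)/2$, where $t=\lfloor(\delta-1)/s\rfloor$. Maximizing this expression over real $t$, we see that the genus is at most
\begin{equation}\label{eq:Castelnuovo}
 F_s(\delta):=\frac{(\delta-1-s/2)^2}{2s}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:defect}]
Take $P=(A,V)$, $m$, $i$ and $\eps$ from Proposition~\ref{prop:descent}, and put $s=h^0(2A)-2$. Properties (ii)--(iv) give
\begin{equation}\label{eq:numbers}
 m\geq j+2+\beta+\eps,\qquad i\leq s,\qquad 2m\leq s+2j+2+\eps .
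\end{equation}
In particular, $s\geq2\beta+2+\eps$.

\smallskip\noindent
\emph{Step 1: the Clifford index.} Lemma~\ref{lem:standard}(iv) applies to $2A$. Together with \eqref{eq:numbers}, it gives
\begin{equation}\label{eq:Cliff}
 j+\beta=\gamma-3\leq2m-2s-2\leq4j+2-2(m-\eps)\leq2j-2-2\beta .
\end{equation}
Thus $3\beta\leq j-2$, which is the first inequality in \eqref{eq:defect}.

We also get $j+1\leq2m-2s-2$ from \eqref{eq:Cliff}. Substituting this in $2m\leq s+2j+3$ gives $2m\geq3s+3$. Hence
\begin{equation}\label{eq:range}
 2m\geq3s+3,\qquad 2\beta+2+\eps\leq s\leq j .
\end{equation}

\smallskip\noindent
\emph{Step 2: the inequality $g\leq F_s(2m)$.} If $|2A|$ is birational, this is \eqref{eq:Castelnuovo}. Otherwise $|2A|$ maps $C$ with degree $a\geq2$ onto a nondegenerate curve of degree $\delta=2m/a$ in $\PP^{s+1}$, and $s+1\leq\delta\leq m$. Proposition~\ref{prop:cover} and the bound $i\leq s$ give
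\[
 g\leq F_s(\delta)+(2m-\delta)+s .
\]
By \eqref{eq:range}, we have $\delta(2m-\delta)\geq(s+1)(2m-s-1)\geq2s^2$. Consequently,
\[
 F_s(2m)-F_s(\delta)=\frac{(2m-\delta)(2m+\delta-2-s)}{2s}
 \geq\frac{(2m-\delta)(2s+\delta)}{2s}\geq(2m-\delta)+s .
\]
So $g\leq F_s(2m)$ in this case as well.

\smallskip\noindent
\emph{Step 3: eliminating $m$, $s$ and $\eps$.} By Step~2 and \eqref{eq:numbers},
\[
 g\leq\frac{(2j+1+\eps+s/2)^2}{2s}.
\]
The right-hand side decreases with $s$ on the interval $0<s\leq2(2j+1+\eps)$. By \eqref{eq:range}, we may therefore replace $s$ by $2\beta+2+\eps$. With $u=2j+\beta+2$ and $v=4\beta+4$, this gives
\[
 g\leq\frac{(u+3\eps/2)^2}{v+2\eps}.
\]
If $\eps=0$, this is the second inequality in \eqref{eq:defect}. Suppose that $\eps=1$. By Step~1, $u\geq7\beta+6\geq3v/2+1$. Therefore
\[
 2u^2\geq3uv+2u\geq3uv+\tfrac94v,
\]
which is equivalent to $(u+3/2)^2/(v+2)\leq u^2/v$. Thus $g\leq u^2/v$ in both cases.
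\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $W^1_{j+3}$ is finite, so that $\beta\geq1$. The first inequality in \eqref{eq:defect} gives $j\geq5$. The bound on $g$ in \eqref{eq:defect} decreases with $\beta$ for $1\leq\beta\leq2j$. Hence
\[
 g\leq\frac{(2j+3)^2}8=\frac{(j+1)(j+2)}2+\frac18 .
\]
Since $g$ is an integer, neither hypothesis of the theorem holds.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:linear-growth}]
Pencils of degree $k$ are basepoint-free, so $\dim W^1_k\leq1$ by Lemma~\ref{lem:FHL}. Adding $n$ base points gives $\dim W^1_{k+n}\geq n+\dim W^1_k$.

Suppose that this inequality is strict, and put $j=k-3-\dim W^1_k\geq0$ and $d=k+n$. Then
\[
 \dim W^1_d\geq n+1+\dim W^1_k=d-2-j,\qquad d\leq g-k+2\leq g-1-j .
\]
Thus \eqref{eq:hyp} holds. Since $j\leq k-3$, Theorem~\ref{thm:main} applies and shows that $W^1_{j+3}$ is infinite. If $\dim W^1_k=0$, then $j+3=k$, which is a contradiction. If $\dim W^1_k=1$, then $j+3=k-1$, which contradicts the definition of gonality.
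\end{proof}

\end{document}
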